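\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\vir}{\mathcal{L}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pstr}{pstr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
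\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Interlocked modules and graded pseudo-traces]{Interlocked modules and the classification of graded pseudo-traces for the universal Virasoro vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barron, Batistelli, Orosz Hunziker and Yamskulna constructed graded pseudo-traces for strongly interlocked modules in two settings, and studied which Virasoro modules induced from the level zero Zhu algebra are interlocked. We prove that for any vertex operator algebra, every interlocked module is strongly interlocked, is induced from level zero, and has graded pseudo-traces. This gives the complete list of interlocked modules for the universal Virasoro vertex operator algebras, sharpening and correcting the earlier list. We then drop the interlocking hypothesis. For every central charge and every finite set of irreducible modules, we determine all graded pseudo-traces on modules with composition factors in that set. In particular we find all graded pseudo-traces on $C_1$-cofinite modules. At central charge $13+6t+6t^{-1}$, they contain arbitrarily high powers of $\log q$ if $t$ is rational, and no logarithms otherwise.
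\end{abstract}

\maketitle

\section{Introduction}

The graded traces of a module for a vertex operator algebra $V$ depend only on its composition factors. Graded pseudo-traces also record how the factors are glued together. They are well understood when $V$ is $C_2$-cofinite. Outside that class, a systematic study was begun by Barron, Batistelli, Orosz Hunziker and Yamskulna \cite{BBOY}, for the modules they call strongly interlocked.

In this paper we determine the structure and the pseudo-traces of the interlocked modules for an arbitrary $V$. All composition factors of such a module are isomorphic. For the universal Virasoro vertex operator algebra $V_{Vir}(c,0)$ we go on to classify the graded pseudo-traces on modules of finite length with any prescribed set of composition factors.

\subsection{Background}

Zhu \cite{Z} proved the modular invariance of graded traces for rational $C_2$-cofinite $V$, and Miyamoto \cite{M} removed rationality by introducing pseudo-traces. Arike and Nagatomo \cite{AN} recast the construction as a Hattori--Stallings trace over an algebra of module endomorphisms. Recent work of Gui and Zhang \cite{GZ1,GZ2} and of Steffen \cite{St} describes the one-point functions of a $C_2$-cofinite $V$ through its projective modules. The algebras $V_{Vir}(c,0)$ are not $C_2$-cofinite.

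In \cite{BBOY}, graded pseudo-traces of strongly interlocked modules are shown to be well defined in two settings. The first requires $V$ to have one generator and Zhu algebra $\C[x]$. The second requires a unique irreducible module of the given conformal weight, with a one-dimensional lowest weight space. The classification theorem of \cite[Section 7]{BBOY} concerns the $V_{Vir}(c,0)$-modules $W(c,h,k)$ induced from a Jordan block of size $k\ge2$ for the level zero Zhu algebra. It states that $W(c,h,k)$ is interlocked exactly when the Verma module $M(c,h)$ is irreducible, or when $c\in\{1,25\}$, $h=h_{r,s}$ with $r\ne s$, and $k\le\kappa^\pm_{r,s}$. The parameter $\kappa^\pm_{r,s}$ is allowed to be infinite, and is computed there for $(r,s)=(2,1)$. The classification for higher level Zhu algebras is left as an open problem. A weaker form of interlocking is studied further in \cite{BFOY}.

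Virasoro modules with Jordan blocks of size two were analyzed earlier by Rohsiepe \cite{R} and by Kyt\"ol\"a and Ridout \cite{KR}. In particular it is known which irreducible modules have a self-extension; see \cite[Section 7]{KR} and \cite{GK}.

\subsection{Current results}

We remove the hypotheses of both settings of \cite{BBOY}, solve the problem at higher levels, and show that $\kappa^\pm_{r,s}=2$ in all cases. The list in \cite{BBOY} also omits a family of modules of length two, such as $W(-2,3/8,2)$. The existence of these modules already follows from \cite{KR}; see Remark \ref{rem:compare}.

Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition for a series to be a graded pseudo-trace on a $V_{Vir}(c,0)$-module with composition factors in a given finite set. Interlocked modules correspond to sets with one element. To our knowledge, no such result was known for larger sets.

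The proof borrows two ideas. One is the construction of Casimir operators with holomorphic coefficients, due to Feigin and Fuchs \cite{FF1} and, for Kac--Moody algebras, to Kac \cite{K}. The other is to deform a block and describe its endomorphism rings by congruences along the edges of a graph, as in the work of Soergel \cite{So} and Fiebig \cite{Fi} on category $\mathcal O$. We prove what we need of both.

\subsection{Organization and Main Results}

Section 2 contains the definitions. In Section 3 we prove Theorems \ref{thm:structure} and \ref{thm:traces}, which give the following.

\medskip

{\bf Interlocked modules for any vertex operator algebra:} {\it Every interlocked generalized $V$-module $W$ has finite length $k$, is strongly interlocked, and is induced from the level zero Zhu algebra. The pseudo-traces on $W$ form a space of dimension $k$, with an explicit basis.}

\medskip

In Section 4 we recall the structure of Virasoro Verma modules. Section 5 treats Casimir operators and contains the main technical step. In Section 6 we prove Theorem \ref{thm:interlocked}.

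\medskip

{\bf Classification of interlocked $V_{Vir}(c,0)$-modules:} {\it The reducible interlocked modules are the $W(c,h,k)$ with $k\ge2$ and $M(c,h)$ irreducible, together with the $W(c,h,2)$ for
\begin{equation}\label{corner}
\begin{aligned}
c&=1-\frac{6(p-p')^2}{pp'},&\quad h&=\frac{(npp')^2-(p-p')^2}{4pp'},&\quad n&\ge1,\\
c&=1+\frac{6(p+p')^2}{pp'},&\quad h&=\frac{(p+p')^2-(npp')^2}{4pp'},&\quad n&\ge3,
\end{aligned}
\end{equation}
where $p,p'$ are coprime positive integers and $n$ is an integer.}

\medskip

In Section 7 we show that each graded pseudo-trace for $V_{Vir}(c,0)$ is obtained by applying a distribution $\phi=\sum_\nu\phi_\nu$ in the variable $h$ to the graded trace of $M(c,h)$. Here $\phi_\nu$ is supported at $h=\nu$. Write $c=13+6t+6t^{-1}$ and $y^2=(t+1)^2-4th$. Write $\nu\preceq\mu$ if $L(c,\mu)$ is a subquotient of $M(c,\nu)$. Then Theorem \ref{thm:main} reads as follows.

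\medskip

{\bf Classification of graded pseudo-traces for $V_{Vir}(c,0)$:} {\it Let $S\subset\C$ be finite. Then $\phi$ comes from a pseudo-trace on a finite length module with composition factors among the $L(c,\nu)$, $\nu\in S$, if and only if, for every $\mu\notin S$, the distribution $\sum_{\nu\preceq\mu}\phi_\nu$ annihilates all polynomials in
\[e^{2\pi i h},\qquad \cos(\pi y),\qquad \cos(\pi y/t).\]}

We then list and count the graded pseudo-traces on $C_1$-cofinite modules (Theorem \ref{thm:C1} and Corollary \ref{cor:count}). Section 8 discusses what remains open.

\section{Preliminaries}

Let $V$ be a vertex operator algebra of central charge $c$; see \cite{LL}. As in \cite{BBOY}, a {\it generalized $V$-module} is a weak module $W=\coprod_{\lambda\in\C}W_\lambda$, where the $W_\lambda$ are finite-dimensional generalized eigenspaces of $L_0$, and for each $\lambda$ we have $W_{\lambda-n}=0$ for all large integers $n$. All $V$-modules below are of this kind. We denote the projection onto $W_\lambda$ by $\pi_\lambda$, and the weight-preserving mode of $v\in V$ by $o(v)$.

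\subsection{Induced modules and interlocked modules}

Let $U$ be a module for the Zhu algebra $A_0(V)$. The induced module $\mathfrak L_0(U)$ of \cite{DLM} is the quotient of the universal $\Z_{\ge0}$-graded module generated by $U$ in degree zero by its largest graded submodule meeting $U$ trivially.

\begin{defn}[\cite{BBOY}]
An indecomposable generalized $V$-module $W$ is {\it interlocked} if for each submodule $X$ there is a submodule $X'$ with $X\cong W/X'$ and $X'\cong W/X$. It is {\it strongly interlocked} if, in addition, its submodules form a finite chain whose successive quotients are all isomorphic.
\end{defn}

\subsection{Graded pseudo-traces}

Let $\E(W)\subset\End W$ be the span of the operators $a\pi_\lambda$, where $\lambda\in\C$ and $a$ is a possibly empty product of modes. This is an associative algebra, equal to $\bigoplus_{\lambda,\mu}\pi_\mu\E(W)\pi_\lambda$. Its invariant subspaces are the $V$-submodules of $W$.

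\begin{defn}\label{def:pstr}
A {\it pseudo-trace} on $W$ is a linear map $\Phi:\E(W)\to\C$ such that $\Phi(ab)=\Phi(ba)$ for all $a,b$. The associated {\it graded pseudo-trace} is the formal series
\[
\pstr^\Phi_W(v,\tau)=\sum_{\lambda\in\C}\sum_{j\ge0}\frac1{j!}\,\Phi\big(o(v)(L_0-\lambda)^j\pi_\lambda\big)(\log q)^jq^{\lambda-c/24},\qquad q=e^{2\pi i\tau}.
\]
\end{defn}

The ordinary trace gives the graded trace $Z_W(v,\tau)$. The pseudo-traces of \cite{M,AN} are also of this form. The series equals $\sum_\lambda\Phi(o(v)q^{L_0-c/24}\pi_\lambda)$, and $q\frac d{dq}q^{L_0}\pi_\lambda=L_0q^{L_0}\pi_\lambda$. So every graded pseudo-trace has the three properties emphasized in \cite{BBOY}: linearity, symmetry, and the logarithmic derivative property.

\section{Interlocked modules and their graded pseudo-traces for an arbitrary vertex operator algebra}

Put $R_k=\C[\ep]/(\ep^k)$.

\begin{thm}\label{thm:structure}
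Let $V$ be any vertex operator algebra, and let $W\ne0$ be an indecomposable generalized $V$-module. The following are equivalent.
\begin{enumerate}
\item[(a)] Every submodule of $W$ is isomorphic to a quotient of $W$.
\item[(b)] $W$ is interlocked.
\item[(c)] $W$ is strongly interlocked.
\item[(d)] There are $k\ge1$ and $\ep\in\End_VW$ with $\ep^k=0$ such that each $W_\lambda$ is free over $R_k$ and
\[\E(W)=\bigoplus_{\lambda,\mu}\Hom_{R_k}(W_\lambda,W_\mu).\]
\end{enumerate}
In this case the submodules of $W$ are the $\ep^jW$ for $0\le j\le k$.
\end{thm}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a).

Assume (d). A vector in $\ep^jW\smallsetminus\ep^{j+1}W$ is $\ep^j$ times a member of an $R_k$-basis of a finite sum of weight spaces, so it generates $\ep^jW$. Hence the $\ep^jW$ are the only submodules. Powers of $\ep$ give isomorphisms $W/\ep^jW\cong\ep^{k-j}W$ and, for $j<k$, $\ep^jW/\ep^{j+1}W\cong\ep^{k-1}W$. This proves (c).

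Assume (a). We prove (d) in three steps.

{\it Step 1: $W$ has finite length.} Since $W$ is indecomposable, its weights lie in $h+\Z_{\ge0}$ for some $h$ with $W_h\neq0$. Let $X$ be the submodule generated by $W_h$, and let $f:W\to X$ be a surjection. Then $f(W_h)=W_h$, so $f(X)=X$. The weight spaces are finite dimensional, so $f|_X$ is bijective. Thus $W=X\oplus\ker f$, which forces $W=X$. By (a), every submodule is now generated by its vectors of weight $h$. So the length of $W$ is at most $\dim W_h$.

{\it Step 2: the submodules form a chain.} Call a nonzero module of finite length {\it local} if it is not the sum of two proper submodules, or equivalently if it has a unique maximal submodule. Choose a local submodule $X\subset W$ of maximal length and a surjection $f:W\to X$. Choose a submodule $X'$ that is minimal with $f(X')=X$. If $X'=X_1+X_2$, then $f(X_1)=X$ or $f(X_2)=X$. So $X'$ is local. By the choice of $X$, the map $f|_{X'}$ is an isomorphism onto $X$. Hence $W=X'\oplus\ker f$, and $W=X'$ is local.

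By (a), all nonzero submodules of $W$ are local. They therefore form a chain $0=W^{(0)}\subset\dots\subset W^{(k)}=W$. Let $\ep$ be a surjection $W\to W^{(k-1)}$. Comparing lengths gives $\ker\ep=W^{(1)}$ and $\ep W^{(j)}=W^{(j-1)}$. Thus $\ep^k=0$ and $\ker\ep=\ep^{k-1}W$, so each $W_\lambda$ is free over $R_k$.

{\it Step 3: the algebra $\E(W)$.} Let $\pi$ be the sum of the $\pi_\lambda$ over a finite set of weights containing $h$, and put $D=\pi\E(W)\pi\subset\End_{R_k}(\pi W)$. We must show that this inclusion is an equality. Any $w\in\pi W\smallsetminus\ep\pi W$ generates $W$, so
\begin{equation}\label{cyclic}
Dw=\pi W.
\end{equation}
Hence $\pi W/\ep\pi W$ is a simple $D$-module, say of dimension $d$. By Burnside's theorem, $D$ maps onto $\Mat_d(\C)$. The kernel is nilpotent, so the matrix units lift to matrix units $e_{ij}\in D$ with $\sum_i e_{ii}=\pi$. The $R_k$-module $e_{11}\pi W$ is free on one generator $w$, and the $e_{i1}w$ form an $R_k$-basis of $\pi W$. In this basis $D=\Mat_d(R')$ for a subalgebra $R'\subset R_k$. Eqn.\ \eqref{cyclic} gives $R'=R_k$.
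\end{proof}

\begin{thm}\label{thm:traces}
Let $W$ be interlocked, of length $k$ and lowest weight $h$, and let $\ep$ be as in Theorem \ref{thm:structure}.
\begin{enumerate}
\item $W\cong\mathfrak L_0(W_h)$ and $\End_VW=R_k$.
\item For $a\in\E(W)$ write $\tr_{R_k}a=\sum_{j=0}^{k-1}\Phi^{(j)}(a)\ep^j$. Then $\Phi^{(0)},\dots,\Phi^{(k-1)}$ form a basis of the space of pseudo-traces on $W$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $W_h$ generates $W$ and meets each nonzero $\ep^jW$ nontrivially. So $W\cong\mathfrak L_0(W_h)$. For $\pi$ as in Step 3 we have $\pi\E(W)\pi=\Mat_d(R_k)$. The commutant of this algebra on $\pi W$ is $R_k$. Its symmetric linear functionals are the $\psi\circ\tr_{R_k}$, for a unique $\psi\in R_k^*$. Restriction to $W_h$ shows that the element of $R_k$ attached to an endomorphism of $W$, and the functional $\psi$ attached to a pseudo-trace, do not depend on $\pi$.
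\end{proof}

\begin{rem}
Let $\{w_i\}$ be an $R_k$-basis of $W_\lambda$, and let $\sum_j\sigma_j\ep^j$ be the matrix of $o(v)$, with $\sigma_j$ complex matrices. In the $\C$-basis $\{\ep^{k-1}w_i\},\dots,\{\ep w_i\},\{w_i\}$, the operator $o(v)$ is block upper triangular, with $\sigma_j$ along the $j$th superdiagonal. So $\Phi^{(k-1)}$ is the trace of the upper right block, which is the pseudo-trace of \cite{BBOY}. It therefore exists for every interlocked module and does not depend on the $w_i$. It does depend on $\ep$: replacing $\ep$ by $x\ep$ with $x\in\C^\times$ multiplies it by $x^{1-k}$. In the examples of \cite{BBOY}, a Jordan basis fixes this normalization.
\end{rem}

\section{The universal Virasoro vertex operator algebras and the Kac graph}

\subsection{Verma modules}

Let $\vir$ be the Virasoro algebra, with central element $\mathbf c$. Let $\U$ be its enveloping algebra and $\U_0$ the centralizer of $L_0$ in $\U$. The generalized $V_{Vir}(c,0)$-modules are the $\vir$-modules of central charge $c$ that satisfy the grading conditions of Section 2 \cite[Section 6.1]{LL}. For such a module, $\E(W)$ is spanned by the $u\pi_\lambda$ with $u\in\U$. Also $A_0(V_{Vir}(c,0))\cong\C[x]$, with $x$ acting as $L_0$ \cite{W}.

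Let $M(c,h)=\coprod_{n\ge0}M(c,h)(n)$ be the Verma module, $T(c,h)$ its maximal proper submodule, and $L(c,h)$ its irreducible quotient. Fix PBW monomials $B_{n,i}$ such that the vectors $B_{n,i}\vac_{c,h}$, $1\le i\le\pp(n)$, form a basis of $M(c,h)(n)$. Here $\pp$ is the partition function. Let $\dag$ be the anti-involution with $L_n^\dag=L_{-n}$. Following \cite{BBOY}, for $t\in\C^\times$ put
\[
c(t)=13+6t+6t^{-1},\qquad h_{r,s}(t)=\frac{(t+1)^2-(rt+s)^2}{4t}.
\]
Then $h_{r,-s}(t)=h_{r,s}(t)+rs$. Let $\A_n(h,t)$ be the Gram matrix of the Shapovalov form on $M(c(t),h)(n)$. Its kernel is $T(c(t),h)(n)$.

From now on $t_0\in\C^\times$ and $c=c(t_0)$ are fixed, and $t$ is a variable.

\begin{defn}
The {\it Kac graph} has vertex set $\C$ and, for each $(r,s)\in\Z_{>0}^2$, one edge from $h_{r,s}(t_0)$ to $h_{r,-s}(t_0)$. Write $\nu\preceq\mu$ if $\nu=\mu$ or there is a directed path from $\nu$ to $\mu$. A {\it block} is a connected component with at least one edge. Let $K_c$ be the union of the blocks, and let $H_c=\{h_{r,s}(t_0)\mid r,s\in\Z_{>0}\}$.
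\end{defn}

We use the following classical results of Kac and of Feigin and Fuchs.

\begin{thm}[\cite{FF2}; see also {\cite[Chapters 4--6]{IK}}]\label{thm:FF}
${}$
\begin{enumerate}
\item $\det\A_n(h,t)$ is a nonzero constant times $\prod_{r,s>0,\ rs\le n}(h-h_{r,s}(t))^{\pp(n-rs)}$.
\item For all $t$ and all $r,s>0$, the module $M(c(t),h_{r,-s}(t))$ embeds in $M(c(t),h_{r,s}(t))$.
\item The multiplicity $[M(c,\nu):L(c,\mu)]$ is $1$ if $\nu\preceq\mu$, and is $0$ otherwise.
\end{enumerate}
\end{thm}

Multiplicities have their usual meaning. Given $\mu$, a generalized module $X$ has a finite filtration in which each factor is irreducible or has no weight in $\mu-\Z_{\ge0}$. (Induct on $\sum_{n\ge0}\dim X_{\mu-n}$, using the submodule generated by an $L_0$-eigenvector of lowest weight.) Then $[X:L(c,\mu)]$ is the number of factors isomorphic to $L(c,\mu)$.

Let $M(c,h,k)$ be the Verma module over $R_k$ with lowest weight $h+\ep$. Its degree zero space is a Jordan block of size $k$ for $L_0$. Applying $\mathfrak L_0$ to this Jordan block gives
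\[W(c,h,k)=M(c,h,k)/J,\]
where $J(n)$ consists of the vectors of degree $n$ killed by all $B_{n,i}^\dag$. That is, $J(n)$ is the kernel of $\A_n(h+\ep,t_0)$ on $R_k^{\pp(n)}$.

\subsection{Three functions, and the blocks}

Put $y=\sqrt{(t+1)^2-4th}$ and define
\[
z_0=e^{2\pi ih},\qquad z_1=\cos(\pi y),\qquad z_2=\cos(\pi y/t).
\]
These are even in $y$, so they are holomorphic in $(h,t)\in\C\times\C^\times$. At $h=h_{r,\pm s}(t)$ we may take $y=rt\pm s$. Hence each of the three functions satisfies
\begin{equation}\label{link}
f(h_{r,s}(t),t)=f(h_{r,-s}(t),t)\qquad\text{for all }r,s\in\Z_{>0},\ t\in\C^\times.
\end{equation}
Let $\ZZ$ be the unital algebra of entire functions of $h$ generated by $z_0,z_1,z_2$ at $t=t_0$.

\begin{lem}\label{lem:blocks}
Two points of $K_c$ lie in the same block if and only if $z_1$ and $z_2$ take the same values at them. If $t_0\notin\Q$, each block is a single edge.

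Suppose $t_0=\pm p/p'$ with $p,p'$ coprime positive integers. Then the {\em label} $Y=p'|y|$ is a bijection $K_c\to\Z_{\ge0}$, and there are finitely many blocks. A block with labels $Y_0<Y_1<\cdots$ has one of three types.
\begin{itemize}
\item {\em Boundary:} exactly one of $p,p'$ divides the labels. Any two vertices are joined by one edge.
\item {\em Corner:} $Y_i=Y_0+2pp'i$ with $Y_0\in\{0,pp'\}$. Two vertices are joined by one edge if one of them has label $0$, and by two edges otherwise.
\item {\em Braid:} neither $p$ nor $p'$ divides the labels. The vertices $Y_i$ and $Y_j$ are joined by one edge if $\lceil i/2\rceil-\lceil j/2\rceil$ is odd, and by none otherwise.
\end{itemize}
Define the {\em height} $\ell$ of the vertex $Y_i$ to be $\lceil i/2\rceil$ in a braid block and $i$ otherwise. For distinct $\nu,\mu$ in a block, $\nu\preceq\mu$ is equivalent to $\ell(\nu)<\ell(\mu)$ if $t_0<0$, and to $\ell(\nu)>\ell(\mu)$ if $t_0>0$.
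\end{lem}

\begin{proof}
If $t_0\notin\Q$, the values $z_1=\pm\cos(\pi rt_0)$ and $z_2=\pm\cos(\pi s/t_0)$ at $h_{r,\pm s}(t_0)$ determine $r$ and $s$. This proves the claims in that case.

Let $t_0=\pm p/p'$. The edge $(r,s)$ joins the labels $rp+sp'$ and $|rp-sp'|$, and every nonnegative integer has the second form. The edge points to the larger label exactly when $t_0<0$. Solving for $r$ and $s$, we see that the edges between labels $Y>Y'$ correspond bijectively to the elements $Y''$ of the set $\{Y',-Y'\}$ with
\begin{equation}\label{edges}
Y\equiv-Y''\pmod{2p},\qquad Y\equiv Y''\pmod{2p'}.
\end{equation}
We have $z_1=\cos(\pi Y/p')$ and $z_2=\cos(\pi Y/p)$. So $Y$ and $Y'$ give the same values if and only if $Y\equiv\pm Y'$ modulo $2p$ and modulo $2p'$, with independent signs. Consider one class for this relation, and note that $Y\equiv-Y\pmod{2p}$ if and only if $p\mid Y$.

If $p$ or $p'$ divides the labels, Eqn.\ \eqref{edges} gives the stated numbers of edges. Otherwise the class consists of four residues $\pm Y_0,\pm Y_1$ modulo $2pp'$, with $0<Y_0<Y_1<pp'$. By Eqn.\ \eqref{edges}, there is one edge between each label congruent to $\pm Y_0$ and each label congruent to $\pm Y_1$, and there are no others. In increasing order the labels are
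\[Y_0,\quad Y_1,\quad 2pp'-Y_1,\quad 2pp'-Y_0,\quad 2pp'+Y_0,\quad 2pp'+Y_1,\quad\dots,\]
which gives the braid rule. In all cases the class is connected, so it is a block, and the description of $\preceq$ follows.
\end{proof}

\section{Casimir operators and congruences on the Kac graph}

\subsection{Casimir operators}

The construction in the next proof goes back to \cite{FF1,K}.

\begin{prop}\label{prop:casimir}
Let $f\in\ZZ$, $\mu\in\C$ and $n_0,k\in\Z_{>0}$. There is $u\in\U_0$ that acts on $M(c,\mu-n,k)_\mu$ as multiplication by $f(\mu-n+\ep)$, for each $0\le n\le n_0$.
\end{prop}

\begin{proof}
Write $f$ as a polynomial in $z_0,z_1,z_2$. This extends it to a holomorphic function $f(h,t)$ satisfying Eqn.\ \eqref{link}. We construct holomorphic matrices $X_n(h,t)$ such that, with
\[C_n=\sum_{i,j}B_{n,i}\,X_n(L_0,t)_{ij}\,B_{n,j}^\dag,\]
the operator $C_0+\dots+C_n$ acts as $f(h,t)$ in degrees at most $n$ of every $M(c(t),h)$.

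Take $X_0=f$. For $n>0$, the operator $C_n$ vanishes in degrees less than $n$ and has matrix $X_n\A_n$ in degree $n$. Let $D_n(h,t)$ be the matrix of $f(h,t)-\sum_{m<n}C_m$ in degree $n$. It is holomorphic, and we must show that $X_n=D_n\A_n^{-1}$ extends holomorphically.

For all but finitely many $t$, the numbers $h_{r,s}(t)$ with $r,s>0$ and $rs\le n$ are distinct. Fix such a $t$ and such a pair $(r,s)$. At $h=h_{r,s}(t)$, the submodule $M(c(t),h+rs)$ meets degree $n$ in a space of dimension $m=\pp(n-rs)$. This space is killed by $\A_n$. It is also killed by $D_n$, by induction and Eqn.\ \eqref{link}. So after right multiplication by one constant invertible matrix, the first $m$ columns of both $\A_n$ and $D_n$ are divisible by $h-h_{r,s}(t)$. Divide these columns by that factor. This does not change $D_n\A_n^{-1}$, and by Theorem \ref{thm:FF}(1) it makes $\A_n$ invertible at $h=h_{r,s}(t)$. Hence $X_n(\cdot,t)$ is entire for all but finitely many $t$.

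For $t$ in a relatively compact open set, the zeros of $\det\A_n(\cdot,t)$ are bounded. The Cauchy integral $\frac1{2\pi i}\oint X_n(w,t)\frac{dw}{w-h}$ over a large circle is then holomorphic in $(h,t)$, and it agrees with $X_n$ for generic $t$. This is the required extension.

To obtain $u$, set $t=t_0$ in $C_0+\dots+C_{n_0}$, and replace each $X_m(\cdot,t_0)$ by its Taylor polynomial of degree $k-1$ at $\mu-m$. In degree $n$ of $M(c,\mu-n+\ep)$, the matrix $X_m$ is evaluated at $\mu-m+\ep$. So the replacement changes nothing modulo $\ep^k$.
\end{proof}

\subsection{The ring of congruences}

Let $\OO$ be the ring of germs of holomorphic functions of $(\ep,t)$ at $(0,t_0)$. It is a unique factorization domain. For $x\in\OO$, let $\ord x$ be the order of vanishing of $x(\ep,t_0)$ at $\ep=0$. To the edge $(r,s)$ attach
\[
\alpha_{r,s}=\ep+h_{r,s}(t_0)-h_{r,s}(t)=\ep+\tfrac{r^2-1}4(t-t_0)+\tfrac{s^2-1}4(t^{-1}-t_0^{-1}).
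\]
These elements are pairwise nonassociate primes of order $1$.

Let $I$ be a finite subset of a connected component of the Kac graph. Define
\[
\Gamma(I)=\{x\in\OO^I\ \mid\ \alpha_{r,s}\text{ divides }x(\nu)-x(\nu')\text{ whenever the edge $(r,s)$ joins }\nu,\nu'\in I\}.
\]
This is an $\OO$-algebra. By Eqn.\ \eqref{link}, it contains the elements $\zeta_a$ given by $\zeta_a(\nu)=z_a(\nu+\ep,t)$, for $a=0,1,2$.

Call $I$ {\it balanced} if it does not lie in a braid block, or if its numbers of vertices of even and of odd height differ by at most one.

\begin{prop}\label{prop:gamma}
Let $I$ be balanced. Then $\Gamma(I)=\OO[\zeta_1,\zeta_2]$. Moreover, there are an ordering $\nu_1,\dots,\nu_n$ of $I$ and an $\OO$-basis $g_1,\dots,g_n$ of $\Gamma(I)$ such that
\begin{equation}\label{triangular}
g_j(\nu_i)=0\quad\text{for }i<j,\qquad \ord g_j(\nu_j)=m_j,
\end{equation}
where $m_j$ is the number of edges between $\nu_j$ and $\{\nu_1,\dots,\nu_{j-1}\}$.
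\end{prop}

\begin{proof}
It suffices to find $g_j\in\OO[\zeta_1,\zeta_2]$ satisfying Eqn.\ \eqref{triangular}. Indeed, suppose $x\in\Gamma(I)$ vanishes at $\nu_1,\dots,\nu_{j-1}$. Then $x(\nu_j)$ is divisible by the product of the $m_j$ primes attached to the edges in question. Comparing orders, $g_j(\nu_j)$ is a unit times this product. So we can subtract an $\OO$-multiple of $g_j$ from $x$ to make it vanish at $\nu_j$ too, and continue.

There is nothing to prove if $I$ has one element. Otherwise $I$ lies in a block. At $t=t_0$, the derivatives with respect to $h$ are
\begin{equation}\label{derivs}
z_1'=2\pi t_0\,\frac{\sin(\pi y)}y,\qquad z_2'=2\pi\,\frac{\sin(\pi y/t_0)}y.
\end{equation}
Suppose $y\notin\Z$ on the block. Since $z_1$ is constant there, we may choose the signs of the values of $y$ so that they are all congruent modulo $2$. Then $\sin(\pi y)$ is a nonzero constant, so {\it $z_1'$ takes distinct nonzero values at the vertices of the block}. The same holds for $z_2'$ if $y/t_0\notin\Z$.

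{\it Case (1): $t_0\notin\Q$, or a boundary block.} The last observation applies to $z_a$ for some $a\in\{1,2\}$. So $\ord(\zeta_a(\nu)-\zeta_a(\nu'))=1$ for all $\nu\ne\nu'$. Take any ordering, and put $g_j=\prod_{i<j}(\zeta_a-\zeta_a(\nu_i))$.

{\it Case (2): a corner block.} The values $y_\nu$ of $y$ are integers of the same parity. At $t=t_0$,
\[
\zeta_1(\nu)=\begin{cases}(-1)^{y_\nu}\big(1-2\pi^2t_0^2\,y_\nu^{-2}\ep^2+O(\ep^3)\big)&\text{if }y_\nu\ne0,\\ 1+2\pi^2t_0\,\ep+O(\ep^2)&\text{if }y_\nu=0.\end{cases}
\]
By Lemma \ref{lem:blocks}, $\ord(\zeta_1(\nu)-\zeta_1(\nu'))$ is thus the number of edges joining $\nu$ and $\nu'$. The formula of Case (1) works with $a=1$.

{\it Case (3): a braid block.} Put $P_\nu=(z_1'(\nu),z_2'(\nu))\in\C^2$. These points are distinct, and their coordinates are nonzero. The ratio $z_2'/z_1'$ is a constant times $\sin(\pi Y/p)/\sin(\pi Y/p')$. By Eqn.\ \eqref{edges} it changes sign along every edge. So the $P_\nu$ of even height lie on one line through the origin, and those of odd height lie on a different one. In particular, two points of one parity and one point of the other are never collinear.

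Since $I$ is balanced, we can order it so that the parities alternate. Put $f_1=\zeta_1-\zeta_1(\nu_1)$. For $i>1$, let $\alpha$ be the prime attached to the edge joining $\nu_{i-1}$ and $\nu_i$, and put
\[
w_a=\frac{\zeta_a(\nu_{i-1})-\zeta_a(\nu_i)}\alpha\in\OO,\qquad
f_i=w_2\,(\zeta_1-\zeta_1(\nu_i))-w_1\,(\zeta_2-\zeta_2(\nu_i)).
\]
Then $f_i$ vanishes at $\nu_i$ and at $\nu_{i-1}$. Let $j>i$ with $j-i$ odd. At $t=t_0$,
\[f_i(\nu_j)=\det\big(P_{\nu_j}-P_{\nu_i},\ P_{\nu_{i-1}}-P_{\nu_i}\big)\,\ep+O(\ep^2).\]
The determinant is nonzero, because $\nu_j$ and $\nu_{i-1}$ have one parity and $\nu_i$ has the other. So $\ord f_i(\nu_j)=1$. This also holds for $i=1$. The earlier neighbors of $\nu_j$ are $\nu_{j-1},\nu_{j-3},\dots$, so $g_j=f_{j-1}f_{j-3}\cdots$ satisfies Eqn.\ \eqref{triangular}.
\end{proof}

A {\it distribution at $\nu$} is a finite linear combination of the functionals $\delta_\nu^{(j)}:f\mapsto f^{(j)}(\nu)$. We write $\delta_\nu=\delta_\nu^{(0)}$. For a finite sum $\phi$ of such distributions, $\phi\perp\ZZ$ means that $\phi$ vanishes on $\ZZ$.

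\begin{cor}\label{cor:jets}
${}$
\begin{enumerate}
\item Let $I$ be balanced and $k\ge1$. The image of $\ZZ$ in $R_k^I$ under $f\mapsto(f(\nu+\ep))_{\nu\in I}$ equals the image of $\Gamma(I)$ under evaluation at $t=t_0$ and reduction modulo $\ep^k$.
\item Let $I$ be balanced. The distributions $\phi\perp\ZZ$ supported in $I$ form a space whose dimension is the number of edges with both ends in $I$. In particular, if $\phi\perp\ZZ$ is supported at one point, then $\phi=0$.
\item If $\phi\perp\ZZ$ is supported at two vertices $\nu,\nu'$ of a braid block, then $\phi\in\C(\delta_\nu-\delta_{\nu'})$.
\end{enumerate}
\end{cor}

\begin{proof}
Vertices of one component differ by integers. So $z_0(\nu+\ep)$ is a nonzero multiple of $e^{2\pi i\ep}$ that does not depend on $\nu$, and the polynomials in $z_0$ give exactly the diagonal copy of $R_k$. Now (1) follows from Proposition \ref{prop:gamma}. By Eqn.\ \eqref{triangular}, the image has codimension $\sum_jm_j$ for all large $k$, which gives (2). In (3), the image of $\ZZ$ in $R_k^2$ is an $R_k$-module containing $(1,1)$. It also contains $(0,\ep)$, since $z_1(\nu)=z_1(\nu')$ and $z_1'(\nu)\ne z_1'(\nu')$.
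\end{proof}

\section{Classification of interlocked $V_{Vir}$-modules}

Put $\kappa(c,h)=\infty$ if $h\notin H_c$. Put $\kappa(c,h)=2$ if $(c,h)$ is as in Eqn.\ \eqref{corner}, and $\kappa(c,h)=1$ in all other cases.

\begin{thm}\label{thm:interlocked}
Up to isomorphism, the interlocked generalized $V_{Vir}(c,0)$-modules are exactly the $W(c,h,k)$ with $h\in\C$, $k\in\Z_{>0}$ and $k\le\kappa(c,h)$. In particular, higher level Zhu algebras give no further interlocked modules.
\end{thm}

\begin{proof}
By Theorem \ref{thm:traces}, an interlocked module is induced from its lowest weight space. Since $\mathfrak L_0$ preserves direct sums, that space is a single Jordan block. So it suffices to consider $W=W(c,h,k)$.

We claim that $W$ is interlocked if and only if the quotient $W/\ep W$ of $M(c,h)$ is irreducible. If $W$ is interlocked, all its composition factors are isomorphic to $L(c,h)$, and the claim follows from $\dim(W/\ep W)_h=1$. Conversely, suppose $W/\ep W\cong L(c,h)$. For $j<k$, the module $\ep^jW/\ep^{j+1}W$ is a nonzero quotient of $W/\ep W$. So every nonzero subquotient of $W$ has vectors of weight $h$. Each submodule $X$ is therefore generated by $X_h$, and equals some $\ep^jW$. Hence $W$ is indecomposable and satisfies Theorem \ref{thm:structure}(a).

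This settles the cases $h\notin H_c$ and $k=1$. Let $h\in H_c$. Let $d$ be the least value of $rs$ with $r,s>0$ and $h=h_{r,s}(t_0)$, and let $m$ be the number of edges from $h$ to $h+d$. By Lemma \ref{lem:blocks}, $m\le2$. Equality holds exactly when $h$ lies in a corner block and both $h$ and $h+d$ have nonzero labels. In a corner block these labels are $npp'$ and $(n+2)pp'$ if $t_0<0$, and $npp'$ and $(n-2)pp'$ if $t_0>0$. Thus $m=\kappa(c,h)$.

By Theorem \ref{thm:FF}, the kernel of $\A_d(h,t_0)$ has dimension one, and $\det\A_d(h+\ep,t_0)$ vanishes to order $m$. So the Smith normal form of $\A_d(h+\ep,t_0)$ over $\C[[\ep]]$ is $\mathrm{diag}(1,\dots,1,\ep^m)$.

If $k>m$, it follows that $J(d)\subset\ep M(c,h,k)$. Then $W/\ep W$ has dimension $\pp(d)$ in degree $d$, so it is reducible. If $k=m=2$, then $J(d)$ maps onto $T(c,h)(d)$. A corner block is totally ordered, so by Theorem \ref{thm:FF}(3) the submodule $M(c,h+d)$ has the same character as $T(c,h)$. Hence $T(c,h)(d)$ generates $T(c,h)$, and $W/\ep W$ is irreducible.
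\end{proof}

On these modules $\ep$ is the nilpotent part of $L_0$. So the pseudo-trace $\Phi=\Phi^{(k-1)}$ of Theorem \ref{thm:traces} gives
\[\pstr^\Phi_{W(c,h,k)}(\vac,\tau)=\frac{(\log q)^{k-1}}{(k-1)!}\,Z_{L(c,h)}(\vac,\tau).\]

\begin{rem}\label{rem:compare}
For $p=p'=1$, the Smith normal form above shows that the parameter $\kappa^\pm_{r,s}$ of \cite{BBOY} always equals $2$. The cases of Eqn.\ \eqref{corner} with $pp'>1$ are missing from \cite{BBOY}. The argument in Section 6.5 of that paper uses that only one Kac curve of the lowest degree $d$ passes through $(c,h)$. This can fail: for $t_0=-2$ we have $c=-2$ and $h_{1,4}=h_{2,2}=3/8$. For $k=2$, Theorem \ref{thm:interlocked} recovers the known list of self-extensions \cite{KR}.
\end{rem}

\section{Graded pseudo-traces for $V_{Vir}$-modules of finite length}

\subsection{The distribution of a pseudo-trace}

A {\it weight distribution} is a formal sum $\phi=\sum_{\nu\in\C}\phi_\nu$, where $\phi_\nu$ is a distribution at $\nu$, and for each $\nu$ we have $\phi_{\nu-n}=0$ for all large integers $n$. Put
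\[\phi_{\preceq\mu}=\sum_{\nu\preceq\mu}\phi_\nu.\]
This is a finite sum. For a pseudo-trace $\Phi$ and $u\in\U_0$, put $\Phi_\lambda(u)=\Phi(u\pi_\lambda)$. These functionals determine $\Phi$, because $\Phi$ vanishes on $\pi_\mu\E(W)\pi_\lambda$ for $\mu\ne\lambda$. The next lemma is proved by induction on the weight, in the manner of \cite{Z,M}.

\begin{lem}\label{lem:dist}
For each pseudo-trace $\Phi$ on a generalized $V_{Vir}(c,0)$-module $W$, there is a unique weight distribution $\phi$ such that
\begin{equation}\label{dist}
\Phi_\lambda(u)=\sum_{n\ge0}\phi_{\lambda-n}\big(h\mapsto\tr_{M(c,h)(n)}u\big)\qquad\text{for all }\lambda\in\C,\ u\in\U_0.
\end{equation}
Every weight distribution arises in this way.
\end{lem}

\begin{proof}
The functional $g\mapsto\Phi_\lambda(g(L_0))$ on $\C[x]$ kills the multiples of a power of $x-\lambda$, so it is a distribution at $\lambda$. For $u=g(L_0)$, Eqn.\ \eqref{dist} reads
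\[\Phi_\lambda(g(L_0))=\phi_\lambda(g)+\sum_{n\ge1}\pp(n)\,\phi_{\lambda-n}\big(g(\,\cdot+n)\big).\]
This recursion has a unique solution $\phi$ among weight distributions.

Let $\Psi_\lambda(u)$ be the difference of the two sides of Eqn.\ \eqref{dist}. If $a\in\U$ raises weights by $n$ and $b\in\U$ lowers them by $n$, then $\Psi_\lambda(ab)=\Psi_{\lambda-n}(ba)$, since both sides have this property. By the PBW theorem, $\U_0$ is spanned by $\C[L_0,\mathbf c]$ and such products with $n>0$. Also $\Psi_\lambda$ kills $\C[L_0,\mathbf c]$, and $\Psi_{\lambda-n}=0$ for large $n$. By induction, $\Psi_\lambda=0$ for all $\lambda$.

Conversely, let $\phi$ be given. For each $\nu$ with $\phi_\nu\neq0$, choose $k_\nu$ larger than the order of $\phi_\nu$. Regard $\phi_\nu$ as a functional on $R_{k_\nu}$, through $h=\nu+\ep$. Then
\[M_\phi=\bigoplus_{\phi_\nu\ne0}M(c,\nu,k_\nu)\]
is a generalized module, and $\sum_\nu\phi_\nu\circ\tr_{R_{k_\nu}}$ is a pseudo-trace on it with distribution $\phi$.
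\end{proof}

Eqn.\ \eqref{dist} gives
\begin{equation}\label{graded}
\pstr^\Phi_W(v,\tau)=\sum_\nu\phi_\nu\big(Z_{M(c,h)}(v,\tau)\big),\qquad
\pstr^\Phi_W(\vac,\tau)=\frac{q^{(1-c)/24}}{\eta(q)}\sum_\nu\phi_\nu(q^h),
\end{equation}
where $\eta$ is the Dedekind function and $\phi_\nu$ acts on the variable $h$. So a graded pseudo-trace and its distribution determine each other. The module $M_\phi$ is not $C_1$-cofinite for $\phi\ne0$, and it may have infinite length. The question is which $\phi$ occur on smaller modules.

\subsection{Modules with prescribed composition factors}

\begin{prop}\label{prop:key}
Let $\phi$ be a weight distribution, let $\mu\in\C$, and define $\Phi_\mu$ by Eqn.\ \eqref{dist}. Let $X$ be a generalized $V_{Vir}(c,0)$-module. There is $e\in\U_0$ with the following properties.
\begin{enumerate}
\item $e$ acts as the identity on $L(c,\mu)_\mu$.
\item If $[X:L(c,\mu)]=0$, then $eX_\mu=0$.
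\item $\Phi_\mu(\U_0e)=0$ if and only if $\phi_{\preceq\mu}\perp\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a balanced set $I\subset\{\nu\mid\nu\preceq\mu\}$ containing $\mu$ and the support of $\phi_{\preceq\mu}$. In a braid block this is possible by Lemma \ref{lem:blocks}: the set $\{\nu\mid\nu\preceq\mu\}$ is itself balanced if $t_0<0$, and it has infinitely many vertices of each parity if $t_0>0$. Choose $n_0$ such that $\mu-n\notin I$, $\phi_{\mu-n}=0$ and $X_{\mu-n}=0$ for all $n>n_0$.

{\it Construction of $e$.} For $1\le n\le n_0$, choose linear combinations $F_i$ of the $B_{n,j}$ such that the $F_i\vac_{c,\mu-n}$ form an orthonormal basis of $L(c,\mu-n)_\mu$ for the Shapovalov form. Then $b_n=\sum_iF_iF_i^\dag$ is the identity on $L(c,\mu-n)_\mu$ and is zero on $L(c,\mu)_\mu$. So
\[a=(1-b_1)\cdots(1-b_{n_0})\in\U_0\]
is the identity on $L(c,\mu)_\mu$ and is zero on $L(c,\mu-n)_\mu$ for $1\le n\le n_0$.

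Let $X'$ be any generalized module with $X'_{\mu-n}=0$ for $n>n_0$. The filtration described after Theorem \ref{thm:FF} shows that the eigenvalues of $a$ on $X'_\mu$ lie in $\{0,1\}$, and that $1$ has algebraic multiplicity $[X':L(c,\mu)]$. Put $e=1-(1-a^m)^m$, with $m>\dim(X\oplus M_\phi)_\mu$. On $(X\oplus M_\phi)_\mu$ this is the spectral projection of $a$ for the eigenvalue $1$. Properties (1) and (2) follow.

{\it Deformation.} Let $\nu=\mu-n$ with $0\le n\le n_0$. Each element of $\U_0$ acts on $M(c(t),\nu+\ep)(n)$ by a matrix that is holomorphic in $(\ep,t)$. Near $(0,t_0)$, define on this space the projection
\[E_\nu=\frac1{2\pi i}\oint_{|w-1|=1/2}(w-a)^{-1}\,dw.\]
It is holomorphic, so its rank is constant. By Theorem \ref{thm:FF}(3), the rank is $1$ if $\nu\preceq\mu$ and $0$ otherwise. If $\phi_\nu\ne0$, then $e$ acts on $M(c,\nu,k_\nu)_\mu$ as $E_\nu(\ep,t_0)$ modulo $\ep^{k_\nu}$, because both are given by the same integral.

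For $u\in\U_0$ and $\nu\in I$, put $\theta_u(\nu)=\tr(uE_\nu)\in\OO$. This is the scalar by which $E_\nu u$ acts on the line $\mathrm{im}\,E_\nu$. By Eqn.\ \eqref{dist},
\begin{equation}\label{theta}
\Phi_\mu(ue)=\sum_{\nu\in I}\phi_\nu\big(\theta_u(\nu)|_{t=t_0,\ \ep=h-\nu}\big).
\end{equation}

We claim that $\theta_u\in\Gamma(I)$. Let the edge $(r,s)$ go from $\nu'\in I$ to $\nu\in I$. On the curve $\alpha_{r,s}=0$ we have $\nu'+\ep=h_{r,s}(t)$ and $\nu+\ep=h_{r,-s}(t)$. So $M(c(t),\nu+\ep)$ embeds in $M(c(t),\nu'+\ep)$ there. The embedding commutes with $u$ and $a$, so it intertwines $E_\nu$ and $E_{\nu'}$. It therefore maps the line $\mathrm{im}\,E_\nu$ onto the line $\mathrm{im}\,E_{\nu'}$. Hence $\theta_u(\nu)=\theta_u(\nu')$ on the curve, which proves the claim.

{\it Proof of (3).} Take $k$ at least as large as each $k_{\mu-n}$, $n\ge0$, that is defined. By the claim and Corollary \ref{cor:jets}(1), for each $u\in\U_0$ there is $f\in\ZZ$ with
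\[\theta_u(\nu)|_{t=t_0}\equiv f(\nu+\ep)\pmod{\ep^k}\qquad\text{for all }\nu\in I.\]
By Proposition \ref{prop:casimir}, every $f\in\ZZ$ occurs for some $u$. For such a pair, Eqn.\ \eqref{theta} gives $\Phi_\mu(ue)=\phi_{\preceq\mu}(f)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $S\subset\C$ be finite, and let $\phi$ be a weight distribution. The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is the distribution of a pseudo-trace on a finite length generalized $V_{Vir}(c,0)$-module whose composition factors are among the $L(c,\nu)$, $\nu\in S$.
\item[(b)] $\phi_{\preceq\mu}\perp\ZZ$ for every $\mu\in\C\smallsetminus S$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), with module $W$, and let $\mu\notin S$. Apply Proposition \ref{prop:key} with $X=W$. Then $eW_\mu=0$, so $\Phi_\mu(\U_0e)=0$. Hence $\phi_{\preceq\mu}\perp\ZZ$.

Assume (b). Let $\Phi$ be the pseudo-trace on $M_\phi$ with distribution $\phi$, and put $\E=\E(M_\phi)$. By symmetry,
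\[\mathcal I=\{x\in\E\mid\Phi(\E x)=0\}\]
is a two-sided ideal. Each $x\in\E$ is fixed under left and right multiplication by some finite sum of the $\pi_\lambda$. So $\Phi(\mathcal I)=0$, and $\Phi$ descends to $\bar\E=\E/\mathcal I$.

Left multiplication makes each $\bar\E\pi_\lambda$ an $\vir$-module. Its generalized eigenspaces $\pi_\mu\bar\E\pi_\lambda$ are finite dimensional, and they vanish when $(M_\phi)_\mu=0$. So it is a generalized $V_{Vir}(c,0)$-module.

Let $\mu\notin S$, and take $e$ from Proposition \ref{prop:key} with $X=0$. Since $\pi_\mu\E\pi_\mu=\U_0\pi_\mu$, we have $\Phi(\E e\pi_\mu)=\Phi_\mu(\U_0e)=0$. Thus $e\pi_\mu\in\mathcal I$, and $e$ kills the weight $\mu$ space of $\bar\E\pi_\lambda$. But $e$ is the identity on $L(c,\mu)_\mu$. So $L(c,\mu)$ is not a subquotient of $\bar\E\pi_\lambda$.

It follows that every nonzero subquotient of $\bar\E\pi_\lambda$ has a nonzero vector with weight in $S$. Put $\pi=\sum_{\nu\in S}\pi_\nu$ and
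\[W=\bar\E\pi.\]
Then $W$ has length at most $\dim\pi\bar\E\pi$, and its composition factors are as in (a). The quotient $\bar\E\pi_\lambda/\bar\E\pi\bar\E\pi_\lambda$ has no weight in $S$, so it is zero. Hence $\bar\E=\bar\E\pi\bar\E$. If $x\in\bar\E$ kills $W$, then $x\bar\E=0$, and so $x=0$. Therefore $\E(W)\cong\bar\E$, with each $u\pi_\lambda$ corresponding to its class. So $\Phi$ is a pseudo-trace on $W$ with distribution $\phi$.
\end{proof}

\begin{rem}
The module $W$ just constructed is a projective generator for $\bar\E$. By the main theorem of \cite{GZ1}, $\Phi$ is then obtained from a symmetric linear function on the endomorphism algebra of $W$ by the construction of \cite{AN}. So on modules of finite length, Definition \ref{def:pstr} gives no series beyond those of that construction. We do not use this fact.
\end{rem}

\subsection{Graded pseudo-traces for $C_1$-cofinite modules}

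A module $W$ is {\it $C_1$-cofinite} if $\sum_{n\ge2}L_{-n}W$ has finite codimension. By \cite[Theorem 3.1.4]{CJOHRY}, a generalized $V_{Vir}(c,0)$-module is $C_1$-cofinite if and only if it has finite length and its composition factors are of the form $L(c,h)$ with $h\in H_c$.

If $t_0\in\Q_{<0}$ and $B$ is a braid block, put $\rho_B=\sum_{\nu\in B}(-1)^{\ell(\nu)}\delta_\nu$. For $\mu\in B$, the sum $\sum_{\nu\preceq\mu}(-1)^{\ell(\nu)}$ is $1$ if $\ell(\mu)=0$ and is $0$ otherwise. By Theorem \ref{thm:FF}(3), $\rho_B$ is thus the distribution of the ordinary trace on the irreducible module of height zero. These are the minimal model modules.

\begin{thm}\label{thm:C1}
A weight distribution comes from a pseudo-trace on a $C_1$-cofinite $V_{Vir}(c,0)$-module if and only if it is the sum of
\begin{enumerate}
\item a distribution with finite support in $K_c$ that annihilates $\ZZ$, and
\item if $t_0\in\Q_{<0}$, a linear combination of the $\rho_B$.
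\end{enumerate}
The corresponding graded pseudo-traces are given by Eqn.\ \eqref{graded}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, $\phi$ comes from a $C_1$-cofinite module if and only if
\begin{equation}\label{star}
\phi_{\preceq\mu}\perp\ZZ\quad\text{for all $\mu\notin H_c$ and for all but finitely many $\mu\in H_c$.}
\end{equation}
For $\mu\notin K_c$, this says that $\phi_\mu=0$, by Corollary \ref{cor:jets}(2). So assume that $\phi$ is supported in $K_c$, and write $\phi_B$ for its part on a block $B$.

Given finitely many blocks, Lemma \ref{lem:blocks} provides a polynomial in $z_1,z_2$ that equals $1$ to any prescribed order on one of them, and $0$ to that order on the others. So for finitely supported $\phi$, we have $\phi\perp\ZZ$ if and only if $\phi_B\perp\ZZ$ for all $B$.

{\it Case (1): $t_0\notin\Q_{<0}$.} Each block $B$ has a greatest element, which is its only element outside $H_c$. Condition \eqref{star} at this element says that $\phi_B\perp\ZZ$. Each vertex has only finitely many vertices above it, so a finitely supported $\phi\perp\ZZ$ satisfies \eqref{star}.

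Conversely, assume \eqref{star}. We must show that the support is finite. If $t_0\in\Q_{>0}$, there are finitely many blocks, and each $\phi_B$ is a finite sum because $B$ has a greatest element. If $t_0\notin\Q$, then for all but finitely many $(r,s)$, Corollary \ref{cor:jets}(2) shows that $\phi$ vanishes at $h_{r,s}(t_0)$, and then also at $h_{r,-s}(t_0)$.

{\it Case (2): $t_0\in\Q_{<0}$.} Here $K_c=H_c$, and there are finitely many blocks. So \eqref{star} says that $\phi_{\preceq\mu}\perp\ZZ$ for all $\mu$ of large height. This holds for a finitely supported $\phi\perp\ZZ$. It also holds for $\rho_B$, because the functions in $\ZZ$ are constant on $B$.

Conversely, assume \eqref{star}. In a boundary or corner block, subtract the conditions at two consecutive vertices of large height. This gives $\phi_\mu\perp\ZZ$, so $\phi_\mu=0$ for $\mu$ of large height.

In a braid block, let $\mu,\mu'$ be the two vertices of a large height $n$. Then $\phi_\mu-\phi_{\mu'}=\phi_{\preceq\mu}-\phi_{\preceq\mu'}\perp\ZZ$. By Corollary \ref{cor:jets}(3), there is a scalar $a_n$ with $\phi_\mu=a_n\delta_\mu$ and $\phi_{\mu'}=a_n\delta_{\mu'}$. If $\mu''$ has height $n+1$, then $\phi_{\mu''}+\phi_{\mu'}=\phi_{\preceq\mu''}-\phi_{\preceq\mu}\perp\ZZ$. Hence $a_{n+1}=-a_n$.

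So $\phi$ has finite support after we subtract a combination of the $\rho_B$. Condition \eqref{star} at vertices of large height then gives $\phi_B\perp\ZZ$ for each $B$.
\end{proof}

\begin{cor}\label{cor:count}
${}$
\begin{enumerate}
\item If $t_0\notin\Q$, every graded pseudo-trace on a $C_1$-cofinite module is a linear combination of the graded traces of the $L(c,h)$, $h\in H_c$.
\item Let $t_0=\pm p/p'$ and $Y\ge0$. The graded pseudo-traces on $C_1$-cofinite modules whose distribution is supported on labels at most $Y$ form a space of dimension
\[\#\{(r,s)\in\Z_{>0}^2\mid rp+sp'\le Y\}.\]
\item If $t_0\in\Q$, then in every block the graded pseudo-traces on $C_1$-cofinite modules involve arbitrarily high powers of $\log q$. In particular, the Jordan blocks of $L_0$ on such modules have unbounded size.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), Theorem \ref{thm:C1} and Corollary \ref{cor:jets}(2) show that the distributions are spanned by the $\delta_{h_{r,s}}-\delta_{h_{r,-s}}$. These belong to the ordinary traces on the $L(c,h_{r,s})$.

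In (2), the vertices of label at most $Y$ in each block form a balanced set. So the dimension is the number of edges whose larger label $rp+sp'$ is at most $Y$.

For (3), the first $n$ vertices of a block are joined by at least $\lfloor n^2/4\rfloor$ edges. The distributions of order less than $k$ on these vertices form a space of dimension only $kn$. So for large $n$, some $\phi\perp\ZZ$ supported on them has order at least $k$. By Eqn.\ \eqref{graded}, its graded pseudo-trace at $\vac$ has degree at least $k$ in $\log q$. This forces $(L_0-\lambda)^kW_\lambda\ne0$ for some $\lambda$.
\end{proof}

Part (1) agrees with the semisimplicity proved in \cite{CJOHRY}. Part (2) says that the count of one graded pseudo-trace for each pair $(r,s)$ persists at rational $t_0$, although different pairs can then give the same irreducible module.

\subsection{An example at $c=-2$}

Let $t_0=-2$ and $S=\{0,1\}$. The weights $0,1,3$ have labels $1,3,5$, and they are the first three vertices of a boundary block. Condition (b) of Theorem \ref{thm:main} says that $\phi$ is supported on these three weights and that $\phi\perp\ZZ$. By Corollary \ref{cor:jets}(2), such $\phi$ form a space of dimension $3$. The ordinary traces account for two dimensions.

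At the three weights, $z_0'$ is constant. By Eqn.\ \eqref{derivs}, $z_1'$ vanishes and $z_2'$ is proportional to $(1,-\frac13,\frac15)$. So
\[\phi=2\delta_0^{(1)}+3\delta_1^{(1)}-5\delta_3^{(1)}\]
kills $z_0,z_1,z_2$. These functions are constant on the block, so $\phi\perp\ZZ$ by the Leibniz rule. Eqn.\ \eqref{graded} gives
\[\pstr^\Phi_W(\vac,\tau)=\big(2Z_{L(-2,0)}(\vac,\tau)+5Z_{L(-2,1)}(\vac,\tau)\big)\log q.\]
Up to scalars and ordinary traces, this is the only graded pseudo-trace on modules built from $L(-2,0)$ and $L(-2,1)$. It does not come from interlocked modules, since $\kappa(-2,0)=\kappa(-2,1)=1$.

\section{Conclusions and Future Work}

For any vertex operator algebra, the interlocked modules are those on which the modes generate a full matrix algebra over $\C[\ep]/(\ep^k)$, and their pseudo-traces are the linear functionals of the trace over this ring. For $V_{Vir}(c,0)$ we have listed all interlocked modules. We have also found all graded pseudo-traces on modules of finite length with prescribed composition factors.

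We have not studied the modular transformations of these series. Eqn.\ \eqref{graded} reduces that question to the $h$-derivatives of the graded traces of Verma modules. It would also be natural to seek an analogue of Theorem \ref{thm:main} for $\mathcal W$-algebras of higher rank. The proof of Proposition \ref{prop:key} uses that Virasoro Verma modules are multiplicity free, so a further idea is needed there.

\begin{thebibliography}{CJOHRY}

\bibitem[AN]{AN} Y. Arike and K. Nagatomo, Some remarks on pseudo-trace functions for orbifold models associated with symplectic fermions, {\it Internat. J. Math.} {\bf 24} (2013), 1350008.

\bibitem[BBOY]{BBOY} K. Barron, K. Batistelli, F. Orosz Hunziker and G. Yamskulna, Graded pseudo-traces for strongly interlocked modules for a vertex operator algebra and applications, arXiv:2311.17257.

\bibitem[BFOY]{BFOY} K. Barron, J. Fasquel, F. Orosz Hunziker and G. Yamskulna, On mode transition algebras for $\Z$-graded vertex algebras and applications to bosonic ghosts, arXiv:2601.15701.

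\bibitem[CJOHRY]{CJOHRY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and J. Yang, Tensor categories arising from the Virasoro algebra, {\it Adv. Math.} {\bf 380} (2021), 107601.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Vertex operator algebras and associative algebras, {\it J. Algebra} {\bf 206} (1998), 67--96.

\bibitem[FF1]{FF1} B. L. Feigin and D. B. Fuchs, Casimir operators in modules over the Virasoro algebra, {\it Dokl. Akad. Nauk SSSR} {\bf 269} (1983), 1057--1060.

\bibitem[FF2]{FF2} B. L. Feigin and D. B. Fuchs, Representations of the Virasoro algebra, in {\it Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990, 465--554.

\bibitem[Fi]{Fi} P. Fiebig, Sheaves on moment graphs and a localization of Verma flags, {\it Adv. Math.} {\bf 217} (2008), 683--712.

\bibitem[GK]{GK} M. Gorelik and V. Kac, On complete reducibility for infinite-dimensional Lie algebras, {\it Adv. Math.} {\bf 226} (2011), 1911--1972.

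\bibitem[GZ1]{GZ1} B. Gui and H. Zhang, Pseudotraces on almost unital and finite-dimensional algebras, arXiv:2508.00431.

\bibitem[GZ2]{GZ2} B. Gui and H. Zhang, How are pseudo-$q$-traces related to (co)ends?, preprint, 2025.

\bibitem[IK]{IK} K. Iohara and Y. Koga, {\it Representation Theory of the Virasoro Algebra}, Springer, 2011.

\bibitem[K]{K} V. G. Kac, Laplace operators of infinite-dimensional Lie algebras and theta functions, {\it Proc. Natl. Acad. Sci. USA} {\bf 81} (1984), 645--647.

\bibitem[KR]{KR} K. Kyt\"ol\"a and D. Ridout, On staggered indecomposable Virasoro modules, {\it J. Math. Phys.} {\bf 50} (2009), 123503.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\it Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[M]{M} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, {\it Duke Math. J.} {\bf 122} (2004), 51--91.

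\bibitem[R]{R} F. Rohsiepe, On reducible but indecomposable representations of the Virasoro algebra, arXiv:hep-th/9611160.

\bibitem[So]{So} W. Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, {\it J. Amer. Math. Soc.} {\bf 3} (1990), 421--445.

\bibitem[St]{St} M.-N. Steffen, One-point functions for $C_2$-cofinite VOAs: pseudo-traces and trace spaces of projective modules, arXiv:2606.19622.

\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras, {\it Internat. Math. Res. Notices} (1993), 197--211.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\it J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
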